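# Semi-calibrations of degree and codegree two: global almost complex structures and sharp convergence to tangent cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellettini proved that a semi-calibration of degree two is locally induced by an almost complex structure. We prove a global version. The structure lives on a manifold of dimension 2n, and this dimension is optimal for every n ≥ 2, even for Euclidean ℝⁿ. The structure can be chosen to preserve the metric or, if the form is closed, to be almost Kähler. We also treat codegree two. For these semi-calibrations, and for the normalized powers of a 2-form and their Hodge duals, we prove that tangent cones are unique at every point under a sharp Dini condition. For Lipschitz data we find the optimal exponents of convergence.

## 1. Introduction

Let $(M,g)$ be a Riemannian $n$-manifold. A *semi-calibration* is a form $\varphi$ of comass at most one, not necessarily closed. It *calibrates* an oriented plane if it restricts to the volume form there. An *integral cycle* is a locally integer rectifiable current without boundary. It is *semi-calibrated* by $\varphi$ if almost all of its tangent planes are calibrated.

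Throughout, $\omega$ is a semi-calibration of degree two and $\varphi_p=\omega^p/p!$. When the Hodge dual $*\varphi_p$ appears, $M$ is oriented. Every semi-calibration of degree $n-2$ is of the form $*\omega$. Complex planes carry their complex orientation.

### Previous results

The main theorem of Bellettini [B1] concerns a small neighbourhood of a point of $M$, or of $M\times\mathbb R$ if $n$ is odd. There it constructs a new metric and a compatible almost complex structure for which every $\omega$-calibrated plane is complex. The construction does not keep track of closedness. I know of no later strengthening.

The best results I know on tangent cones of semi-calibrated cycles are the following.

* For 2-cycles, tangent cones are unique, with a power rate of convergence. This is due to Pumberger–Rivière [PR], and to De Lellis–Spadaro–Spolaor [DSS] for almost minimizers.
* For pseudoholomorphic 2-cycles, Bellettini [B3] proved that the mass ratio converges to the density $Q$ at the rate $r^{c/Q}$, with $c$ a universal constant. The higher-dimensional case is left open there.
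* For pseudoholomorphic cycles of any dimension, Bellettini [B2] proved uniqueness, without a rate. Uniqueness for $\varphi_p$ follows [B1]. Caniato–Rivière [CR] gave another approach, for Lipschitz structures.
* For general $k$-dimensional semi-calibrated cycles, including those of codimension two, Minter–Parise–Skorobogatova–Spolaor [MPSS] proved uniqueness at $\mathcal H^{k-2}$-almost every point.

### New results

For an almost Hermitian structure $(J,G)$ write $\Omega=G(J\cdot,\cdot)$. Let $\mathrm{pr}:TM\to M$ be the projection, and identify $M$ with the zero section.

**Theorem A (global structure).** *Let $g$ and $\omega$ be smooth. The manifold $TM$ carries two canonical smooth almost Hermitian structures $(J_1,G_1)$ and $(J_2,G_2)$. For each of them and for every $p$, an oriented $2p$-plane tangent to $M$ is complex if and only if it is calibrated by $\varphi_p$. Moreover:*

1. *$(M,g)$ is isometrically embedded and totally geodesic in $(TM,G_1)$. An $(n-2p)$-plane is calibrated by $*\varphi_p$ if and only if its preimage under $d\,\mathrm{pr}$ is $J_1$-invariant and inherits the complex coorientation.*
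2. *$\Omega_2|_M=\omega$ and $d\Omega_2=\mathrm{pr}^*d\omega$. In particular, if $\omega$ is closed, then $(TM,J_2,G_2)$ is almost Kähler.*

**Theorem B (the dimension is optimal).** *For every $n\ge2$ there is a smooth 2-form $\omega$ of comass one on Euclidean $\mathbb R^n$ with the following property. If an immersion of $\mathbb R^n$ into an almost complex manifold $X$ sends every calibrated plane to a complex line, then $\dim_{\mathbb R}X\ge2n$.*

Locally one can keep both the dimension of [B1] and the metric, with no loss of regularity.

**Theorem C (local structure).** *Let $g$ and $\omega$ be continuous. If $n$ is odd, replace $M$ by $M\times\mathbb R$ and $\omega$ by its pullback. Near any point there is a $g$-orthogonal almost complex structure $J$ such that:*

* *in coordinates, $J(x)$ is a real-analytic function of $(g(x),\omega(x))$;*
* *all planes calibrated by $\varphi_p$ are complex;*
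* *all planes calibrated by $*\varphi_p$ are complex, up to one common reversal of orientation.*

A *Dini modulus* is a bounded nondecreasing function $\varepsilon:(0,\infty)\to(0,\infty)$ with $\int_0^1\varepsilon(t)\,dt/t<\infty$. Put
$$\delta(r)=\int_0^\infty\min(1,r/t)\,\varepsilon(t)\,\frac{dt}{t}.$$
Then $\delta$ is nondecreasing, $\delta(0+)=0$, $\varepsilon\le\delta$, and $\delta(Lr)\le L\delta(r)$ for $L\ge1$. If $\varepsilon(t)=O(t^\beta)$, then $\delta(r)=O(r^\beta)$ for $0<\beta<1$, and $\delta(r)=O(r\log\frac1r)$ for $\beta=1$.

For a $k$-current $T$ in $\mathbb R^n$, let $T_r$ be its image under $x\mapsto x/r$. Let $\theta(r)=\|T\|(B_r)/(v_kr^k)$, where $v_k$ is the volume of the unit $k$-ball. For $j=1,2$ put
$$\mathbf d_j(S,S')=\sup\{(S-S')(\psi):\ \operatorname{spt}\psi\subset B_1,\ \|\psi\|_{C^j}\le1\}.$$
The letters $K$ and $c$ denote positive constants. They may depend on $T$, the data and the base point, but never on the scale.

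**Theorem D (tangent cones).** *Let $g$ and $\omega$ be continuous, in coordinates in which $g(0)$ is Euclidean. Suppose that*
$$|g(x)-g(0)|+|\omega(x)-\omega(0)|\le\varepsilon(|x|)$$
*for a Dini modulus $\varepsilon$. Let $T$ be an integral cycle semi-calibrated by $\varphi_p$ or by $*\varphi_p$, where $0<2p<n$, and let $0\in\operatorname{spt}T$.*

*Then $T$ has a unique tangent cone $C$ at $0$, its density $Q$ is a positive integer, and for small $r$ and $j=1,2$,*
$$\mathbf d_j(T_r,C)\le K\delta(r)^{\min(1,\,j/Q)},\qquad|\theta(r)-Q|\le K\delta(r)^{\min(1,\,2/Q)}.\tag{1}$$
*If $\varepsilon(t)\le Kt$, as holds for smooth data, then*
$$\mathbf d_j(T_r,C)\le Kr^{j/Q}\quad(Q>j),\qquad|\theta(r)-Q|\le Kr^{2/Q}\quad(Q\ge3).\tag{2}$$

In particular, every smoothly semi-calibrated integral cycle of codimension two has a unique tangent cone at every point. The mass ratio estimates also hold for $g$-mass and geodesic balls, since this change multiplies masses and radii by $1+O(\varepsilon(2r))$.

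Section 5 shows that the Dini condition and the rates (2) are sharp. It also determines the degrees in which a statement like Theorem C can hold for all semi-calibrations. I do not claim that (1) is sharp for every modulus.

**Sources of the methods.** The structure $J_1$ is a smooth variant of Halmos's unitary dilation, and $\Omega_2$ is the usual magnetic form on a cotangent bundle. Segre classes were used to obstruct pseudoholomorphic embeddings by Di Scala–Kasuya–Zuddas [DKZ]. Theorem D comes from a quantitative version of the classical method of power sums for holomorphic chains (cf. [K], [HS]), combined with Campanato's iteration. Its proof does not use the earlier uniqueness theorems.

## 2. The almost complex structures

Define $A$ by $\omega(v,w)=g(Av,w)$. It is skew. It also satisfies $\|A\|\le1$, because $|Av|=\omega(v,Av/|Av|)\le1$ for a unit vector $v$ with $Av\ne0$. Put $E=\ker(1+A^2)$. Then $A$ is a complex structure on $E$. The dimension of $E$ may vary from point to point.

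The next lemma is a standard form of Wirtinger's inequality (cf. [HL], [B1]).

**Lemma 1.** *The forms $\varphi_p$ and $*\varphi_p$ have comass at most one. The planes calibrated by $\varphi_p$ are the complex $p$-dimensional subspaces of $(E,A)$. The planes calibrated by $*\varphi_p$ are their orthogonal complements, cooriented by them.*

*Proof.* An oriented $2p$-plane has a positive orthonormal basis in which $\omega$ restricts to $\sum\lambda_ie^{2i-1}\wedge e^{2i}$, with $|\lambda_i|\le1$ and $\lambda_1,\dots,\lambda_{p-1}\ge0$. The value of $\varphi_p$ on the plane is $\prod\lambda_i\le1$. Equality means that every $\lambda_i=1$. Since $\|A\|\le1$, this is equivalent to $Ae_{2i-1}=e_{2i}$ and $Ae_{2i}=-e_{2i-1}$ for all $i$. The claims about $*\varphi_p$ follow from $(*\varphi_p)(*\xi)=\varphi_p(\xi)$. ∎

### Proof of Theorem A

The Levi-Civita connection splits each tangent vector of $TM$ over $x$ into horizontal and vertical parts $(v,\xi)\in T_xM\oplus T_xM$. The vectors tangent to the zero section are those of the form $(v,0)$.

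**(1)** Let $G_1=g\oplus g$ be the Sasaki metric. The zero section is isometric to $M$. It is totally geodesic because it is the fixed set of the isometry $u\mapsto-u$.

Since $1-A^2\ge1$, we can define smooth tensors
$$A'=2A(1-A^2)^{-1},\qquad B=(1+A^2)(1-A^2)^{-1},\qquad J_1=\begin{pmatrix}A'&-B\\B&-A'\end{pmatrix}.$$
Here $A'$ is skew, $B$ is symmetric, they commute, and $B^2-A'^2=1$. So $J_1$ is skew and $J_1^2=-1$.

We have $J_1(v,0)=(A'v,Bv)$. This is horizontal exactly when $v\in E$, and then it equals $(Av,0)$. By Lemma 1, $P\oplus0$ is complex exactly when $P$ is calibrated by $\varphi_p$. The preimage of $P^\perp$ is the orthogonal complement of $P\oplus0$, which gives the claim about $*\varphi_p$.

**(2)** Put $\eta=\xi-Av$. In the coordinates $(v,\eta)$ define
$$J_2(v,\eta)=(-\eta,v),\qquad G_2=\tfrac12\big(|v|^2+|\eta|^2\big).$$
This is a smooth almost Hermitian structure. In the original coordinates $(v,\xi)$ we have $J_2(v,0)=(Av,(1+A^2)v)$. So the claim about $\varphi_p$ follows as in (1). Finally,
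$$\Omega_2\big((v,\xi),(v',\xi')\big)=\tfrac12\big(g(v,\eta')-g(\eta,v')\big)=\omega(v,v')+\tfrac12\big(g(v,\xi')-g(\xi,v')\big).$$
The last term is half the canonical symplectic form of $TM\cong T^*M$. It is closed and restricts to zero on $M$. ∎

### Proof of Theorem B

For $n=2$ take $\omega=\cos x_1\,dx_1\wedge dx_2$. If $\dim X=2$, the pulled-back almost complex structure would induce opposite orientations at different points of $\mathbb R^2$. This is impossible.

Now let $n=2m+1$ or $n=2m+2$, with $m\ge1$. We first embed $\Sigma_m=(S^2)^m$ in $\mathbb R^{2m+1}$ so that the tangent planes $L_1,\dots,L_m$ of the factors are mutually orthogonal. Start with the round sphere. Given $\Sigma_m$, translate it into $\mathbb R^{2m}\times(0,\infty)$ and set
$$\Sigma_{m+1}=\{(y,tu):(y,t)\in\Sigma_m,\ u\in S^2\}\subset\mathbb R^{2m}\times\mathbb R^3.$$
The induced metric is $g_{\Sigma_m}+t^2g_{S^2}$, so the factors are again orthogonal.

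Regard $\Sigma=\Sigma_m$ as a submanifold of $\mathbb R^n$. Its normal bundle is trivial. If $n$ is even, this bundle has rank two; orient it and add it to the list as $L_0$.

Along $\Sigma$, let $\omega$ be the sum of the area forms of the $L_i$. Extend its coefficients by composing with a tubular retraction, and multiply by a cutoff function. This gives a smooth form of comass one on $\mathbb R^n$ which calibrates each $L_i$.

Let $\iota:\mathbb R^n\to X$ be an immersion as in the theorem, and put $F=\iota^*TX$. Since $\mathbb R^n$ is contractible, the complex bundle $F$ and the real bundle $F/T\mathbb R^n$ are trivial.

Each $L_i$ is a complex line subbundle of $F|_\Sigma$, so its first Chern class is its Euler class. This class is $0$ for $L_0$. For $i\ge1$ it is $2a_i$, where $a_i$ generates $H^2$ of the $i$-th factor. Hence the complex bundle $V=F|_\Sigma/\bigoplus L_i$ satisfies
$$c(V)=\prod_{i=1}^m(1+2a_i)^{-1},\qquad c_m(V)=(-2)^ma_1\cdots a_m\ne0.$$
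In particular $\operatorname{rank}_{\mathbb C}V\ge m$.

As a real bundle, $V$ is the sum of $(F/T\mathbb R^n)|_\Sigma$ and, if $n$ is odd, the normal line bundle of $\Sigma$. So it is trivial as a real bundle, and its top Chern class, being its Euler class, vanishes. Therefore $\operatorname{rank}_{\mathbb C}V\ge m+1$. There are $n-m-1$ bundles $L_i$, so $\operatorname{rank}_{\mathbb C}F\ge n$. ∎

### Proof of Theorem C

Use the orthonormal frame given by the matrix $g^{-1/2}$, which depends analytically on $g$. In this frame $A(x)$ is a skew matrix of even size.

Let $A_0$ and $E_0$ be the values of $A$ and $E$ at the base point. Since $E_0^\perp$ has even dimension, $A_0|_{E_0}$ extends to an orthogonal complex structure $J_0$.

Choose $\tau>0$ so that $-A_0^2$ has no eigenvalue in $[1-2\tau,1)$. For $A$ near $A_0$, let $\Pi$ be the spectral projection of $-A^2$ for the eigenvalues greater than $1-\tau$. It commutes with $A$, and it is analytic in $A$ by the Riesz integral formula. Put
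$$\tilde A=A\Pi+(1-\Pi)J_0(1-\Pi),\qquad J=\tilde A\,(-\tilde A^2)^{-1/2}.$$
The matrix $\tilde A$ is skew and equals $J_0$ when $A=A_0$. So near $A_0$, $J$ is an orthogonal complex structure depending analytically on $A$.

The space $E(x)$ lies in the range of $\Pi$, so $J=\tilde A=A$ on $E(x)$. By Lemma 1, the planes calibrated by $\varphi_p$ are complex. Their orthogonal complements are $J$-invariant. The orientation calibrated by $*\varphi_p$ is the complex one if $J$ induces the orientation of $M$, and the opposite one otherwise. ∎

## 3. Four lemmas

The first lemma collects standard facts about almost calibrated currents. For the background in geometric measure theory, see [F].

**Lemma 2.** *Let $T$ be an integral $k$-cycle near $0\in\operatorname{spt}T$. Let $\Phi$ be a constant form of comass one with $\Phi(\vec T(x))\ge1-K\varepsilon(|x|)$ almost everywhere. Then:*

* *(a) $\|T\|(B_t(y))\ge ct^k$ for all $y\in\operatorname{spt}T$ near $0$ and all small $t$.*
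* *(b) $Q=\lim_{r\to0}\theta(r)$ exists in $(0,\infty)$.*
* *(c) Every sequence $r_i\to0$ has a subsequence along which $T_{r_i}$ converges to an integral cone $C$ of density $Q$ calibrated by $\Phi$. The supports converge locally in the Hausdorff sense.*
* *(d) For any such $C$ and small $r$, $|\theta(r/2)-Q|\le K\big(\mathbf d_2(T_r,C)+\delta(r)\big)$.*

*Proof.* Put $m(t)=\|T\|(B_t(y))$. For almost every $t$, the boundary of $T\llcorner B_t(y)$ has mass at most $m'(t)$. Since $\Phi$ is exact, $(T\llcorner B_t(y))(\Phi)$ is at most the mass of any compactly supported current with that boundary.

The isoperimetric inequality now gives $m^{(k-1)/k}\le Km'$. (For $k=1$, use that the boundary is a nonzero integral 0-chain.) This proves (a).

For $y=0$, comparison with the cone gives $(1-K\varepsilon(t))\,m(t)\le tm'(t)/k$. Hence
$$\theta(r)\exp\Big(K\int_0^r\varepsilon(t)\frac{dt}t\Big)\quad\text{is nondecreasing.}\tag{3}$$
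Together with (a), this proves (b).

Limits $C$ exist by the compactness theorem. The measures $\|T_{r_i}\|$ converge to $C\llcorner\Phi\le\|C\|$, and lower semicontinuity of mass forces equality. So $C$ is calibrated and has constant mass ratio $Q$. It is a cone by the monotonicity formula. The supports converge by (a). This proves (c).

For (d), (3) gives $\theta(r/2)\ge Q-K\delta(r)$. It also gives $\theta(tr)\ge\theta(r/2)-K\delta(r)$ for $\frac12\le t\le1$. Let $f$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Then
$$(T_r-C)\big(f(|x|)\Phi\big)+O(\varepsilon(r))=v_k\int_{1/2}^1(-f'(t))\,t^k\big(\theta(tr)-Q\big)\,dt,$$
which gives the upper bound for $\theta(r/2)-Q$. ∎

On $\mathbb C^p$ we use the norm $|z|=\max|z_l|$ and write $\Delta_r=\{|z|<r\}$.

**Lemma 3.** *Suppose that $s\in L^1(\Delta_2)$ and that $\bar\partial s$ is a finite measure. Then there is a holomorphic function $H$ on $\Delta_1$ with $\|s-H\|_{L^1(\Delta_1)}\le K|\bar\partial s|(\Delta_2)$, where $K=K(p)$.*

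*Proof.* Let $\chi$ be a cutoff function on $\mathbb C$, equal to $1$ on $|\zeta|\le\frac32$ and supported in $|\zeta|<2$. Let $S_ls$ be the Cauchy transform, in the variable $z_l$, of $s\,\partial\chi(z_l)/\partial\bar z_l$, restricted to $|z_l|<1$.

The operator $S_l$ is bounded in $L^1$, and its kernel is holomorphic in $z_l$. By the Cauchy–Pompeiu formula, $s-S_ls$ is the Cauchy transform of $\chi\,\partial s/\partial\bar z_l$. So its $L^1$ norm is at most $K|\bar\partial s|(\Delta_2)$.

Take $H=S_1\cdots S_ps$, and use $s-H=\sum_lS_1\cdots S_{l-1}(s-S_ls)$. ∎

**Lemma 4.** *Let $s\in L^1(\Delta_1)$, let $k\ge0$ be an integer, and put $r_i=2^{-i}$. Suppose that for each $i\ge0$ there is a holomorphic function $H_i$ on $\Delta_{r_i}$ with*
$$\int_{\Delta_{r_i}}|s-H_i|\le r_i^{2p+k}\varepsilon(r_i).$$
*Then there is a holomorphic polynomial $P$ of degree at most $k$ such that $\int_{\Delta_r}|s-P|\le Kr^{2p+k}\delta(r)$ for all $r\le\frac12$.*

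*Proof.* Put $U_0=H_0$, $U_i=H_i-H_{i-1}$ and $\varepsilon_i=\varepsilon(2r_i)$. The mean of $|U_i|$ over $\Delta_{r_i}$ is at most $Kr_i^k\varepsilon_i$.

Let $u_i$ be the Taylor polynomial of $U_i$ of degree $k$. By Cauchy's estimates, its coefficients of order $l$ are at most $Kr_i^{k-l}\varepsilon_i$, and $|U_i-u_i|\le K\varepsilon_i|z|^{k+1}/r_i$ on $\Delta_{r_i/2}$. In particular $P=\sum u_i$ converges.

Choose $h$ with $r_h/4<r\le r_h/2$. On $\Delta_r$,
$$|H_h-P|\le\sum_{i\le h}|U_i-u_i|+\sum_{i>h}|u_i|\le Kr^k\sum_i\varepsilon_i\min(1,r/r_i)\le Kr^k\delta(r).$$
Combine this with the hypothesis for $i=h$. ∎

Part (i) of the next lemma is a variant of Ostrowski's estimate for roots of polynomials.

**Lemma 5.** *Let $(a_i)$ and $(b_i)$ be $Q$-tuples in the closed unit ball of $\mathbb C^m$. Put*
$$\eta=\max_{|\gamma|\le Q}\Big|\sum_ia_i^\gamma-\sum_ib_i^\gamma\Big|,\qquad D=\operatorname{diam}\{b_i\},$$
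*where $\gamma$ runs over multi-indices. Let either $(q,\sigma)=(Q,\eta^{1/Q})$ or, if $D>0$, $(q,\sigma)=(Q-1,(\eta/D)^{1/(Q-1)})$. Then, with $K=K(Q,m)$:*

* *(i) after reordering, $|a_i-b_i|\le K\sigma$ for all $i$;*
* *(ii) $\big|\sum f(a_i)-\sum f(b_i)\big|\le K\|f\|_{C^j}\,\sigma^{\min(j,q)}$ for $j=1,2$.*

*Proof.* There is an orthonormal basis of complex linear forms $\ell$ such that $|\ell(x-y)|\ge c|x-y|$ whenever $x,y$ are among the $2Q$ points, with $c=c(Q,m)\le1$. Indeed, a random unitary basis has this property with positive probability if $c$ is small.

For such an $\ell$, put $P_a(\zeta)=\prod(\zeta-\ell(a_i))$, and define $P_b$ likewise. By Newton's identities their coefficients differ by at most $K\eta$. The zeros of $(1-t)P_b+tP_a$, for $0\le t\le1$, lie in a fixed disc $|\zeta|\le K_0$, and we take $K_0\ge2$.

Let $h(\zeta)$ be the distance from $\zeta$ to $\{\ell(b_i)\}$. Then $|P_b|\ge h^Q$ and $|P_b|\ge\frac12cDh^{Q-1}$. Hence
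$$|P_a/P_b-1|\le K(\sigma/h)^q\qquad\text{for }|\zeta|\le K_0,\ h(\zeta)>0.\tag{4}$$
So every zero of $(1-t)P_b+tP_a$ has $h\le K\sigma$. Follow the zeros continuously in $t$. Each stays in one component of a union of $Q$ discs of radius $K\sigma$. This proves (i), and it proves (ii) when $\min(j,q)=1$.

Now let $j=2\le q$. Fix the ordering from (i) and put $v_i=a_i-b_i$. Split the indices into two nonempty sets $I$ and $I'$, and let $e$ be the distance between $\{b_i\}_{i\in I}$ and $\{b_i\}_{i\in I'}$. We claim that
$$e\,\Big|\sum_{i\in I}v_i\Big|\le K\sigma^2.\tag{5}$$

Let $K_1$ be a large constant. If $e\le K_1\sigma$, then (5) follows from (i). Otherwise let $U$ be the union of the discs of radius $ce/2$ about the points $\ell(b_i)$, $i\in I$. It contains $\ell(a_i)$ and $\ell(b_i)$ exactly for $i\in I$. On $\partial U$ we have $h\ge ce/2$, so the right side of (4) is at most $\frac12$ there. The residue theorem and integration by parts give
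$$\sum_{i\in I}\ell(v_i)=-\frac1{2\pi\sqrt{-1}}\oint_{\partial U}\log\frac{P_a}{P_b}\,d\zeta=O\big(e(\sigma/e)^2\big).$$
Applying this to every $\ell$ in the basis proves (5).

Take a spanning tree of minimal length on $b_1,\dots,b_Q$, rooted at $b_1$. Deleting an edge of length $e$ splits the points into two sets at distance exactly $e$. Write $df(b_i)-df(b_1)$ as the sum of the increments of $df$ along the path from the root. Then (5) gives
$$\Big|\sum df(b_i)v_i\Big|\le K\|f\|_{C^2}\Big(\Big|\sum v_i\Big|+\sigma^2\Big).$$
Finally $|\sum v_i|\le K\eta\le K\sigma^2$, because $\eta\le\min(2Q,2\sigma^q)$. Taylor's formula and (i) now give (ii). ∎

## 4. Tangent cones

Let $\mathcal G$ be the set of unit $2p$-vectors representing complex $p$-planes in $\mathbb C^N$, where $0<p<N$. We prove the following more general statement.

**Theorem E.** *Let $T$ be an integral $2p$-cycle near $0\in\operatorname{spt}T$ in $\mathbb C^N$. Suppose that $\operatorname{dist}(\vec T(x),\mathcal G)\le\varepsilon(|x|)$ almost everywhere, for a Dini modulus $\varepsilon$. Then all conclusions of Theorem D hold for $T$.*

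*Proof.* Lemma 2 applies with $\Phi$ the normalized $p$-th power of the standard Kähler form. We use two classical facts about a tangent cone $C$.

* By King's theorem [K], an integral cycle calibrated by $\Phi$ is a locally finite sum of $p$-dimensional complex analytic sets with positive integer multiplicities.
* The complex linear maps $\pi:\mathbb C^N\to\mathbb C^p$ with $\ker\pi\cap\operatorname{spt}C=\{0\}$ form a nonempty open set. Each of them makes $C$ a branched cover of $\mathbb C^p$. The number of sheets, counted with multiplicity, is the density $Q$ at the vertex ([Th], [Ch]).

In particular $Q$ is a positive integer.

After rescaling such a $\pi$, we can complete $z=\pi(x)$ to complex linear coordinates $(z,w)$ such that
$$|w|\le|z|/4\ \text{ on }\operatorname{spt}C,\qquad B_1\subset\{|z|<1,\ |w|<1\}.$$
We call these coordinates *adapted* to $C$. Put $W=\{|z|<2,\ |w|<2\}$ and fix $R\ge1$ with $\overline W\subset B_R$. Call a small radius $r$ *good* if $|w|<1$ on $\operatorname{spt}T_r\cap\overline W$.

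Convergence of supports has two consequences. If $T_{r_i}\to C$, then $r_i$ is good for large $i$. If the radii $r_i\to0$ are good and $T_{r_i}\to C'$, then $|w|\le1$ on $\operatorname{spt}C'\cap W$, and so $|w|\le|z|/2$ on the cone $C'$.

**Step 1: the power sums are almost holomorphic.** Let $r$ be good, and let $dV$ be the volume form of $\mathbb C^p$. By the area formula,
$$(T_r\llcorner W)(f\,\pi^*dV)=\int_{\Delta_2}\mu^r_z\big(f(z,\cdot)\big)\,dV(z).$$
Here, for almost every $z$, $\mu_z^r$ is a finite integer combination of Dirac masses in $\{|w|<1\}$. Negative coefficients may occur. However, $\pi^*dV\ge0$ on $\mathcal G$, so the mass of the negative part satisfies
$$\int_{\Delta_2}\|(\mu_z^r)^-\|\,dV=\int_W\big(\pi^*dV(\vec T_r)\big)^-\,d\|T_r\|\le K\varepsilon(Rr).\tag{6}$$

For $|\gamma|\le Q$ define the *power sums* $s_\gamma^r(z)=\mu_z^r(w^\gamma)$. They belong to $L^1(\Delta_2)$. If $r$ and $tr$ are good and $\frac12\le t\le1$, then
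$$s_\gamma^{tr}(z)=t^{-|\gamma|}s_\gamma^r(tz),\tag{7}$$
because $\operatorname{spt}T_r\cap W$ contains no point with $|w|\ge2t$.

Let $\Theta_l$ be the constant $(p,p-1)$-form in $z$ for which $d(\psi\Theta_l)=(\partial\psi/\partial\bar z_l)\,dV$ for all functions $\psi(z)$. Take $\psi\in C_c^\infty(\Delta_2)$. Since $r$ is good and $\partial T_r=0$,
$$\int s_\gamma^r\,\frac{\partial\psi}{\partial\bar z_l}\,dV=-(T_r\llcorner W)\big(\psi\,d(w^\gamma)\wedge\Theta_l\big).$$
The form on the right has type $(p+1,p-1)$, so it vanishes on $\mathcal G$. Let $h_r\le1$ be the supremum of $|w|$ on $\operatorname{spt}T_r\cap W$. For $\gamma\ne0$ we obtain
$$|\bar\partial s_\gamma^r|(\Delta_2)\le Kh_r^{|\gamma|-1}\varepsilon(Rr).\tag{8}$$
For $\gamma=0$ we find that $s_0^r$ is holomorphic and integer valued, hence constant.

Suppose that good radii $r_i\to0$ satisfy $T_{r_i}\to C'$. Testing with a cutoff in $w$ shows that the $s_\gamma^{r_i}$ converge as distributions to the power sums of $C'$. These are holomorphic, by the same computation, and homogeneous of degree $|\gamma|$. So they are homogeneous polynomials. By Lemma 5(i) with $\eta=0$, they determine the $Q$ sheets of $C'$, and hence $C'$ itself.

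**Step 2: uniqueness.** Fix a tangent cone $C=\lim T_{\rho_i}$ and coordinates adapted to it. Let $\chi\ge0$ be a nonzero function in $C_c^\infty(\Delta_1)$ that depends only on $|z_1|,\dots,|z_p|$. For a multi-index $\alpha$ put
$$c_\alpha(s)=\int s\,\bar z^\alpha\chi\,dV\Big/\int|z^\alpha|^2\chi\,dV.$$
If $H$ is holomorphic on $\Delta_1$, then $c_\alpha(H)$ is its Taylor coefficient. So $c_\alpha\big(2^{|\alpha|}H(\cdot/2)\big)=c_\alpha(H)$.

Let $|\alpha|=|\gamma|$. By (7), (8) and Lemma 3,
$$|c_\alpha(s_\gamma^{r/2})-c_\alpha(s_\gamma^r)|\le K\varepsilon(Rr)$$
whenever $r$ and $r/2$ are good. Summing over scales gives
$$|c_\alpha(s_\gamma^{2^{-l}\rho})-c_\alpha(s_\gamma^\rho)|\le K\delta(\rho)\qquad\text{if }\rho,\rho/2,\dots,2^{-l}\rho\text{ are all good.}\tag{9}$$

We claim that for large $i$ all the radii $2^{-l}\rho_i$, $l\ge0$, are good. Suppose not. Along a subsequence, let $\rho_i'$ be the last of these radii before the first one that is not good. We may assume that $T_{\rho_i'}\to C'$.

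By (9), the power sums of $C'$ and $C$ have the same coefficients in degree $|\gamma|$. Being homogeneous, they are equal. So $C'=C$. Then $T_{\rho_i'/2}\to C$ too, and $\rho_i'/2$ is good for large $i$. This contradiction proves the claim.

Fix $\rho=\rho_i$ with $i$ large. By (9), $c_\alpha(s_\gamma^{2^{-l}\rho})$ is a Cauchy sequence in $l$. Thus all limit cones of $T_{2^{-l}\rho}$ have the same power sums, and this sequence converges to a single cone. Every small $r$ has the form $t2^{-l}\rho$ with $\frac12\le t\le1$, and the cone is dilation invariant. Hence $T_r\to C$ as $r\to0$.

**Step 3: the estimates (1).** Take any coordinates adapted to $C$. By Step 2, there is $\rho>0$ such that all $r\le\rho$ are good and satisfy $s_0^r=Q$. Iterating (7) gives $s_\gamma^{t\rho}(z)=t^{-|\gamma|}s_\gamma^\rho(tz)$ for all $0<t\le1$.

Let $P_\gamma$ be the power sums of $C$. By (8) and Lemma 3, we may apply Lemma 4 to $s_\gamma^\rho$, with $k=|\gamma|$ and the modulus $t\mapsto K\varepsilon(R\rho t)$. The resulting polynomial $P$ satisfies $t^{-k}P(t\,\cdot)\to P_\gamma$ as $t\to0$, so $P=P_\gamma$. Thus
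$$\int_{\Delta_1}\eta\,dV\le K\delta(r),\qquad\text{where }\eta(z)=\max_{|\gamma|\le Q}|s_\gamma^r(z)-P_\gamma(z)|.\tag{10}$$

Let $f$ be supported in $B_1$ with $\|f\|_{C^j}\le1$. Let $b_i(z)$ be the sheets of $C$. Then
$$|(T_r-C)(f\pi^*dV)|\le\int_{\Delta_1}I\,dV,\qquad I(z)=\Big|\mu_z^r\big(f(z,\cdot)\big)-\sum_if(z,b_i(z))\Big|.\tag{11}$$

Where $\mu_z^r$ has a nonzero negative part, that part has mass at least $1$, so $I\le(2Q+2)\|(\mu_z^r)^-\|$. By (6), this set contributes at most $K\varepsilon(Rr)$ to (11).

On the remaining set $Y\subset\Delta_1$, the measure $\mu_z^r$ is a sum of $Q$ unit Dirac masses at points $a_i(z)$. There Lemma 5 gives $I\le K\eta^{\min(1,j/Q)}$. By (10) and Hölder's inequality, (11) is at most $K\delta(r)^{\min(1,j/Q)}$.

We now pass to general test forms. The forms $\pi^*dV$ span the constant real $(p,p)$-forms. Since $\pi\mapsto\pi^*dV$ is a real polynomial map, this remains true when $\pi$ is restricted to a nonempty open set. So finitely many projections $\pi_l$ with $\ker\pi_l\cap\operatorname{spt}C=\{0\}$ give a basis.

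Every test form can therefore be written as $\sum f_l\,\pi_l^*dV+\psi'$, with controlled norms, where $\psi'$ has no $(p,p)$-component. The form $\psi'$ vanishes on $\mathcal G$, so it contributes $O(\varepsilon(r))$. This proves the estimate for $\mathbf d_j$. The estimate for $\theta$ follows from Lemma 2(d).

**Step 4: the estimates (2).** Let $\varepsilon(t)\le Kt$ and $j<Q$. Then $\delta=\delta(r)\le Kr\log\frac1r$. By Step 3 and Lemma 2(d), it suffices to show that $\int_YI\,dV\le Kr^{j/Q}$ for each of the chosen projections.

*Case 1: $\operatorname{spt}C$ is not a plane.* The barycentre $\hat b(z)$ of the $b_i(z)$ is linear in $z$. The homogeneous polynomials $P_\gamma-Q\hat b^\gamma$ cannot all vanish identically, since otherwise Lemma 5(i) would give $b_i=\hat b$ for all $i$. Let $F$ be a nonzero one. The diameter $D(z)$ of $\{b_i(z)\}$ satisfies $D\ge c|F|$ on $\Delta_1$.

There is $\kappa>0$ such that $\{|F|\le\tau\}\cap\Delta_1$ has measure at most $K\tau^\kappa$. To see this, make $F$ monic in one variable by a linear change of coordinates and use Fubini's theorem.

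Apply Lemma 5 with $q=Q$ on this set, and with $q=Q-1\ge j$ on its complement. By (10) and Hölder's inequality,
$$\int_YI\,dV\le K\delta^{j/Q}\tau^{\kappa(1-j/Q)}+K(\delta/\tau)^{j/(Q-1)}.$$
Take $\tau=\delta^{1/(2Q)}$. Both terms are then powers of $\delta$ with exponent strictly greater than $j/Q$, so they are $O(r^{j/Q})$.

*Case 2: $\operatorname{spt}C$ is a plane.* Choose the adapted coordinates so that this plane is $\{w=0\}$. Then $P_\gamma=0$ for $\gamma\ne0$.

Let $y\in\operatorname{spt}T_r\cap B_{1/2}$ be at distance $h>0$ from the plane. Choose $\phi\ge0$ supported in $B_h(y)$, equal to $h$ on $B_{h/2}(y)$, with $\|\phi\|_{C^1}\le K$. Testing on $\phi\Phi$ and using Lemma 2(a) gives $ch^{2p+1}\le K\mathbf d_1(T_r,C)$. Apply this at the scale $2Rr$ and use (1). We obtain $h_r\le Kr^\kappa$ for some $\kappa>0$.

For $|\gamma|\ge2$, the right side of (8) is therefore $O(r^{1+\kappa})$. The function $\delta$ associated with the modulus $\min(t^{1+\kappa},1)$ is $O(r)$. So the proof of (10) gives
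$$\|s_\gamma^r\|_{L^1(\Delta_1)}\le Kr\quad(|\gamma|\ge2),\qquad\|s_\gamma^r\|_{L^1(\Delta_1)}\le Kr\log\tfrac1r\quad(|\gamma|=1).$$

On $Y$ we have
$$\max_i|a_i|\le K\max_{1\le|\gamma|\le Q}|s_\gamma^r|^{1/|\gamma|}.$$
Indeed, both sides are continuous and homogeneous of degree one in $(a_i)$, and by Lemma 5(i) the right side vanishes only when all $a_i=0$. Taylor's formula gives $I\le K\big(|\sum a_i|+\max|a_i|^j\big)$. Since the $s^r_\gamma$ are bounded on $Y$, Hölder's inequality yields
$$\int_YI\,dV\le K\Big(r\log\tfrac1r+\sum_{k=2}^Qr^{j/k}\Big)\le Kr^{j/Q}.$$
This completes the proof of Theorem E. ∎

### Proof of Theorem D

Let $T'=T$ if $n$ is even. If $n$ is odd, let $T'=T\times\{0\}$ in the case of $\varphi_p$, and $T'=T\times\mathbb R$ in the case of $*\varphi_p$. By Theorem C, after possibly changing its sign, $T'$ has $J$-complex tangent planes, and $|J(x)-J_0|\le K\varepsilon(|x|)$ with $J_0=J(0)$. After an orthogonal change of coordinates, $J_0$ is the standard complex structure.

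The map $L=\frac12(1-J_0J(x))$ satisfies $LJ(x)=J_0L$ and $|L-1|\le K\varepsilon(|x|)$. For small $x$ it carries $J(x)$-complex planes to standard complex planes. So Theorem E applies to $T'$, with the modulus $K\varepsilon$.

It remains to return to $T$ when $T'=T\times\mathbb R$. Lemma 2 applies to $T$ with $\Phi=*\varphi_p(0)$. If $C$ is a tangent cone of $T$, then $C\times\mathbb R$ is the tangent cone of $T'$, and it has the same density. So $C$ is unique.

Let $\chi\in C_c^\infty(-1,1)$ have integral one. Testing on forms $\psi\wedge\chi(t)\,dt$ gives
$$\mathbf d_j(T_r,C)\le K\,\mathbf d_j(T'_{2r},C\times\mathbb R).$$
Lemma 2(d) then gives the estimates for $\theta$. ∎

## 5. Sharpness

**The rates (2) are optimal in every dimension.** Consider the curve $t\mapsto(t^Q,t^{Q+1})$ in $\mathbb C^2$. Its rescalings are $\{w^Q=rz^{Q+1}\}$, and its tangent cone is $\{w=0\}$ with multiplicity $Q$. Test on a cutoff of $|w|^j\,dV(z)$, smoothed if $j=1$. This gives $\mathbf d_j(T_r,C)\ge cr^{j/Q}$.

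The image of $\{|t|<s\}$ has area $\pi s^{2Q}(Q+(Q+1)s^2)$. It is the part of the curve in $B_r$, where $r^2=s^{2Q}(1+s^2)$. So
$$\theta(r)-Q=\frac{s^2}{1+s^2}\sim r^{2/Q}.$$
Products with linear spaces give the same rates in every dimension at least two covered by Theorem D.

**The Dini condition is optimal.** We use the classical device of a slow spiral. Let $\varepsilon$ be concave and nondecreasing, with $\varepsilon(0+)=0$ and $\int_0^1\varepsilon(t)\,dt/t=\infty$. On $\mathbb C^2$ put $\Lambda(z,w)=(-w,z)$, and let $f(r)=-\int_r^1\varepsilon(t)\,dt/t$.

The map $x\mapsto e^{f(|x|)\Lambda}x$ is bi-Lipschitz near $0$. So it sends $\mathbb C\times\{0\}$ to an integral cycle $S$. The tangent plane of $S$ at $x\ne0$ is represented by
$$\xi(x)=|x|^{-2}\big(x+\varepsilon(|x|)\Lambda x\big)\wedge ix.$$
Identify 2-vectors with 2-forms. For all small $x\ne0$, the form $\omega=(\xi+*\xi)/|\xi|$ has comass one and calibrates this plane.

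This form is a smooth function of $\varepsilon(|x|)$ and $x/|x|$, and it equals the Kähler form when $\varepsilon=0$. By concavity, it extends across $0$ with modulus of continuity $K\varepsilon$.

As $r\to0$, we have $f(r)\to-\infty$, while $f(sr)-f(r)\to0$ locally uniformly in $s>0$. Hence every plane $e^{t\Lambda}(\mathbb C\times\{0\})$ is a tangent cone of $S$ at $0$.

**The range of degrees is optimal.** Degrees $1$ and $n-1$ reduce to Theorem C on $M\times\mathbb R$: use $\varphi\wedge dt$ in the first case and the pullback of $\varphi$ in the second. So if $0<k<n$ and $\min(k,n-k)\le2$, every semi-calibration of degree $k$ is locally induced by an almost complex structure after adding flat factors. In particular, by Theorem D, every smoothly semi-calibrated integral cycle in a manifold of dimension at most five has a unique tangent cone at every point.

No such structure need exist when $3\le k\le n-3$. On $\mathbb C^3\times\mathbb R^{k-3}\times\mathbb R^{n-k-3}$, take the wedge product of the special Lagrangian calibration [HL] with the volume form of $\mathbb R^{k-3}$. It calibrates both $\mathbb R^3\times\mathbb R^{k-3}$ and $e^{2\pi i/3}\mathbb R^3\times\mathbb R^{k-3}$. Their intersection has codimension three in each. This persists under embeddings and under products with a common factor, so the two planes can never both be complex.

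**The two structures in Theorem A cannot be merged.** The Motzkin polynomial
$$\mu=x^4y^2+x^2y^4+z^6-3x^2y^2z^2$$
is nonnegative, but it is not a sum of squares of polynomials [Mo]. Near $0\in\mathbb R^3$ take
$$g=(1-\mu)^{-1/2}(dx^2+dy^2)+dz^2,\qquad\omega=dx\wedge dy.$$
Then $\omega$ is a calibration.

Suppose that a smooth immersion into a smooth almost Hermitian manifold, of any dimension, induces both $g$ and $\omega$. Let $e$ be the unit vector in the $x$ direction. The tangential part of $Je$ is $Ae$, which has squared length $1-\mu$. So $\mu$ is the sum of the squares of the normal components of $Je$ in a smooth orthonormal frame. These components vanish to order at least three at $0$. Their cubic Taylor terms would then express $\mu$ as a sum of squares of polynomials, a contradiction.
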